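\documentclass[12pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amssymb, amsmath, mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\nC}{\mathbf{C}}
\newcommand{\nP}{\mathbf{P}}
\newcommand{\nT}{\mathbf{T}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\Dinn}{D_{\operatorname{inn}}}
\newcommand{\Dout}{D_{\operatorname{out}}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}

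\title[Double point divisors from inner projection]
{Base point freeness and ampleness of\\ double point divisors from inner projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective variety of dimension $n$, codimension $e$, and degree $d$. Noma showed that the double point divisor from inner projection $-K_X+(d-n-e-1)H$ is semiample unless $X$ is a scroll over a curve, a Roth variety, or the Veronese surface. We prove that it is in fact base point free, with one further family of exceptions: the surfaces of odd degree on a quadric of rank four in $\nP^4$. We then describe the morphism it defines. Unless the divisor is trivial, this morphism contracts only linear subspaces and conics, and it is finite if $X$ is not rational. We deduce that the divisor fails to be big in exactly three cases. This answers both questions posed by Cho and Park.
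\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

All varieties are defined over $\nC$. We fix a non-degenerate smooth projective variety $X \subseteq \nP^r$ of dimension $n \geq 2$, codimension $e \geq 2$, and degree $d$, with hyperplane section $H$. Linear projections bound $K_X$ from below through their ramification divisors, and from above through their double point divisors. The lower bound leads to adjunction theory, which tells exactly when $K_X+(n-1)H$ is base point free, when it is big, and what it contracts. The purpose of this paper is to do the same for the upper bound.

\medskip

Projecting $X$ onto a hypersurface from a center disjoint from $X$ gives the divisor
$$
\Dout:=-K_X+(d-n-2)H.
$$
It is base point free by Mumford \cite{BM}. Unless $X$ is a Roth variety, it is ample by Ilic \cite{Il} and very ample by Cho and Park \cite{CP}. Projecting instead from $e-1$ general points of $X$ gives the smaller \emph{double point divisor from inner projection}
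$$
\Dinn:=-K_X+(d-n-e-1)H=\Dout-(e-1)H.
$$
We call $X$ \emph{exceptional} if it is a scroll over a smooth curve, a Roth variety, or the second Veronese surface, isomorphic projections included. For non-exceptional $X$, Noma \cite{N1} proved that $\Bs\lvert \Dinn \rvert$ lies in the finite set
$$
\sC(X):=\{x \in X \mid \text{the projection of $X$ from $x$ is not birational onto its image}\}.
$$
Every divisor coming from an inner projection passes through $\sC(X)$, so these divisors cannot decide whether a point $x \in \sC(X)$ is a base point. Let $Y$ be the image of the projection from $x$. The problem was settled by Noma \cite{N3} when $Y$ is a rational normal scroll, and by Cho and Park \cite[Theorem 1.2]{CP} when $Y$ is smooth. At the end of \cite[Section 5]{CP}, they ask what happens for singular $Y$ and whether the varieties on which $\Dinn$ has base points can be classified. Our first result shows that the example found by Noma is the only one.

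\begin{theorem}\label{thm:bpf}
Assume that $X \subseteq \nP^r$ is not exceptional. Then $\Dinn$ is base point free unless $X \subseteq \nP^4$ is a surface of odd degree $d \geq 5$ on a quadric of rank four. In that case, the only base point is the vertex of the quadric.
\end{theorem}

The proof in \cite{CP} uses vanishing theorems on $Y$. We construct a section instead. Mumford's sections of $\Dout$ are quotients of a partial derivative of the equation of a cone over $X$ by a Jacobian. We replace the cone by a hypersurface of degree $d-\mu(e-1)$, where $\mu \geq 2$ is the degree of the projection from $x$. Its equation is a norm of the minimal polynomial of $X$ over $Y$, corrected so as to have no poles at $e-1$ general points. This works unless $Y$ is a scroll, and that case is treated separately.

\medskip

Our second result describes the curves contracted by $\Dinn$. It is the analogue of Ilic's theorem for inner projections. Recall that $X$ is a \emph{del Pezzo variety} if it is linearly normal and $d=e+2$. Such a variety is rational and has $\Dinn=0$.

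\begin{theorem}\label{thm:ample}
Assume that $X \subseteq \nP^r$ is neither exceptional nor a del Pezzo variety. If $C \subseteq X$ is an irreducible curve with $\Dinn.C=0$, then one of the following holds.
\begin{enumerate}
\item The linear span $\langle C \rangle$ is contained in $X$, and the projection from any line in $\langle C \rangle$ maps $X$ birationally onto a variety of minimal degree.
\item $C$ is a conic, and $X$ is a quadric fibration over $\nP^1$.
\end{enumerate}
In particular, $\Dinn$ is ample if and only if it has positive degree on all lines and conics in $X$, and this is always the case when $X$ is not rational.
\end{theorem}

The idea is the following. After reducing to codimension two, the projection from a point $x \in C$ maps $X$ onto a hypersurface, whose dualizing sheaf has a distinguished generator. If $\Dinn.C=0$, this generator does not depend on $x$ as a rational form on $X$. The leading coefficient of its principal part along a suitable divisor is then a polynomial with infinitely many linear factors. Hence the form is regular on a linear section of $X$, and Castelnuovo's bound forces this section to have small degree. This produces hyperelliptic curve sections, and adjunction theory finishes the proof.

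\medskip

Cho and Park also studied when $\Dinn$ is big. They settled the cases $n \leq 3$ and $e \geq (4n-2)/3$, as well as $e \geq n+1$ under a condition on the degree, and they proved $\kappa(\Dinn) \geq (3n-1)/4$ when $\Dinn \neq 0$ (see \cite[Section 6]{CP}). They gave three examples where $\Dinn$ is not big and asked for a complete classification. Theorem \ref{thm:ample} implies that there are no others.

\begin{theorem}\label{thm:big}
Assume that $X \subseteq \nP^r$ is not exceptional. Then $\Dinn$ is big except in the following cases.
\begin{enumerate}
\item $X$ is a del Pezzo variety, and $\Dinn=0$.
\item $X \subseteq \nP^{2n}$ is a quadric section of the cone over the Segre variety $\nP^1 \times \nP^{n-1}$ with $n \geq 3$, and $\lvert \Dinn \rvert$ induces a conic fibration $X \to \nP^{n-1}$.
\item $X \subseteq \nP^{2n+1}$ is the Segre embedding of $\nP^1 \times Q^{n-1}$ with $n \geq 4$, and $\lvert \Dinn \rvert$ induces the projection onto the quadric $Q^{n-1}$.
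\end{enumerate}
\end{theorem}

Much of the interest in double point divisors comes from the Eisenbud--Goto conjecture $\operatorname{reg}(X) \leq d-e+1$ for smooth varieties (see \cite{BM, KP, N1}). We do not settle that conjecture. What remains open there is the $(d-e)$-normality of $X$, and our results do not imply it.

\medskip

Section \ref{sec:prelim} collects the known facts that we need. Theorems \ref{thm:bpf}, \ref{thm:ample}, and \ref{thm:big} are proved in Sections \ref{sec:bpf}, \ref{sec:ample}, and \ref{sec:big}, respectively.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We write $\nT_xZ$ for the projective tangent space to $Z$ at $x$, and $\Cone(x,Z)$ for the cone over $Z$ with vertex $x$. On a projective bundle over a curve, $H$ is the tautological divisor and $F$ is a fiber.

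\subsection{Double point divisors from inner projection}\label{subsec:Noma}
Let $Y$ be a non-degenerate projective variety of codimension $c$. By the general position lemma, the span of $k \leq c$ general points of $Y$ meets $Y$ in exactly these reduced points. The projection from them is generically finite on $Y$, and it is birational onto its image if $k<c$.

Let $x_1, \ldots, x_{e-1} \in X$ be general points with span $\Lambda$. The projection from $\Lambda$ gives a birational morphism
$$
\pi_\Lambda \colon X_\Lambda \longrightarrow \overline{X} \subseteq \nP^{n+1}
$$
from the blow-up of $X$ at these points onto a hypersurface of degree $d-e+1$. The divisor $\pi_\Lambda^*K_{\overline X}-K_{X_\Lambda}$ is effective, and it is the conductor wherever $\pi_\Lambda$ is finite. Its image in $X$ is a member $\Dinn(\Lambda)$ of $\lvert \Dinn \rvert$.

\begin{theorem}[{Noma \cite[Theorems 1--4]{N1}}]\label{thm:Noma}
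Assume that $X$ is not exceptional. Then $\sC(X)$ is finite, and $\pi_\Lambda$ contracts no divisor. For $x \in X \setminus \sC(X)$, a general $\Dinn(\Lambda)$ does not pass through $x$. In particular, $\Dinn$ is semiample.
\end{theorem}

Roth varieties (see \cite[Section 3]{Il}) enter our arguments only through this theorem. If $X$ is an isomorphic projection of $X^+ \subseteq \nP^{r+t}$, then
\begin{equation}\label{eq:linnormal}
\Dinn(X)=\Dinn(X^+)+tH.
\end{equation}
If $X$ is not exceptional, neither is $X^+$. Hence $\Dinn$ is ample unless $X$ is linearly normal.

\subsection{Adjunction mappings and quadric fibrations}\label{subsec:adj}
If $X$ is not exceptional, then $K_X+(n-1)H$ is base point free. If it is not big, then either it is trivial, or the Stein factorization of the \emph{adjunction mapping} given by $\lvert K_X+(n-1)H \rvert$ is a quadric fibration over a curve or a linear fibration over a surface (\cite[Theorem 1.4, Proposition 1.11]{Io1}).

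Suppose that $X$ is a linearly normal quadric fibration over $\nP^1$. Then $X$ is a member of $\lvert 2H+bF \rvert$ on $\nP(\bigoplus_{i=0}^n \sO_{\nP^1}(a_i))$, where $0 \leq a_0 \leq \cdots \leq a_n$ and $\sum a_i=e$ (see \cite{Io2}). We have $d=2e+b$ and $K_X=-(n-1)H+(e+b-2)F$, so
\begin{equation}\label{eq:quadric}
\Dinn=(d-e-2)(H-F) \quad \text{and} \quad (H-F)^n=2(e-n)+b \quad \text{on } X.
\end{equation}

\begin{lemma}\label{lem:quadric}
In this situation, assume that $X$ is not exceptional. Then $a_1 \geq 1$. If $C \subseteq X$ is an irreducible curve with $(H-F).C=0$, then either $C$ is a line, or $C$ is a conic and $a_0=0$.
\end{lemma}

\begin{proof}
If $a_1=0$, then $\nP(\sO_{\nP^1}^{\oplus 2})$ is contracted onto a line $\ell \subseteq \nP^r$. Its intersection with $X$ is a curve which embeds in $\ell$, so $\ell \subseteq X$. The line joining a point of $\ell$ to a general point of $X$ meets a quadric fiber twice. Hence $\ell \subseteq \sC(X)$, contrary to Theorem \ref{thm:Noma}.

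The $i$-th summand gives a section of $H-a_iF$, and this divisor has degree $(1-a_i)\deg C$ on $C$. Thus the sections with $a_i \geq 2$ vanish on $C$, and those with $a_i=1$ are proportional on $C$. So either $C$ is a line, or $a_0=0$ and $C$ lies on a subbundle $\nP(\sO_{\nP^1} \oplus \sO_{\nP^1}(1))$. This surface contains a contracted curve, so it does not lie in $X$. Therefore $\deg C=F.C \leq 2$.
\end{proof}

\subsection{Principal parts of rational forms}\label{subsec:res}
We recall some standard facts on residual complexes (see \cite[Chapters VI, VII]{H}). Let $V$ be a vector space, $Z \subseteq V$ an irreducible variety of codimension two, and $\eta$ a rational form of top degree on $Z$. For a prime divisor $T \subseteq Z$, the \emph{principal part} $\partial_T\eta$ is the boundary of $\eta$ in the local cohomology module $H^3_T(\omega_V)$ at the generic point of $T$. Analytically, it is the residue current $\bar\partial(\eta \wedge [Z])$. The form $\eta$ is a section of the dualizing sheaf $\omega_Z$ if and only if all its principal parts vanish.

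Every element of $H^3_T(\omega_V)$ is uniquely a finite sum $\sum \theta_\alpha\partial^\alpha$. Here the $\theta_\alpha$ are rational forms of top degree on $T$, and the $\partial^\alpha$ are monomials in three chosen constant vector fields transversal to $T$. The terms of top order $k$ of a nonzero element give its \emph{symbol}. This is a nonzero element of $\omega_T \otimes \Sym^k N_{T/V}$ which does not depend on the choice.

Let $\pi \colon V \to V'=V/\nC x$ be a linear projection which is birational on $Z$ and on $T$, and finite on $Z$ over the generic point of $\pi(T)$. Regarding $\eta$ as a form on $\pi(Z)$, we have
\begin{equation}\label{eq:trace}
\partial_{\pi(T)}\eta=\sum_{T'} \Tr(\partial_{T'}\eta),
\end{equation}
where $T'$ runs over the prime divisors of $Z$ above $\pi(T)$. The trace is integration along the fibers, so it commutes with constant vector fields and kills derivatives in the direction $x$. Hence it acts on symbols by the natural map
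\begin{equation}\label{eq:symbol}
\Sym^k N_{T/V} \longrightarrow \Sym^k (N_{T/V}/\langle x \rangle).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Base point freeness of $\lvert \Dinn \rvert$}\label{sec:bpf}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, we prove Theorem \ref{thm:bpf}.

\subsection{General framework}
Let $X$ be non-exceptional. By \eqref{eq:linnormal}, we may assume that it is linearly normal. By Theorem \ref{thm:Noma}, we only need to consider a point $x \in \sC(X)$. Choose coordinates $z, u_1, \ldots, u_r$ with $x=V(u_1, \ldots, u_r)$. Let $Y \subseteq \nP^{r-1}$ be the image of the projection from $x$, let $d_Y$ be its degree, and let $\mu \geq 2$ be the degree of the projection. Then
$$
d=\mu d_Y+1 \quad \text{and} \quad d_Y \geq e.
$$
Let $\widetilde X$ be the blow-up of $X$ at $x$ with exceptional divisor $E$, and let $\tau \colon \widetilde X \to Y^\nu$ be the induced morphism to the normalization of $Y$. The prime divisor $\Pi:=\tau(E)$ is isomorphic to $E$, and it maps isomorphically onto a linear subspace of $\nP^{r-1}$. See \cite{N2} for more on this structure.

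\begin{lemma}\label{lem:notcone}
$Y$ is not a cone.
\end{lemma}

\begin{proof}
Otherwise the vertex of $\Cone(x,X)$ contains a line. For any point $x'$ on this line, we have $\Cone(x',X)=\Cone(x,X)$, so the projection of $X$ from $x'$ has an image of degree $d_Y$. As $d_Y$ does not divide $d$, the point $x'$ lies on $X$, and the projection has degree $\mu$. Thus $\sC(X)$ is infinite, a contradiction.
\end{proof}

Choose general points $x_1, \ldots, x_{e-1} \in X$, and put $y_j:=\tau(x_j)$. Let $\widehat Y$ be the blow-up of $Y^\nu$ at the $y_j$. The projection from these points is a generically finite morphism
$$
p \colon \widehat Y \longrightarrow \nP^n \quad \text{of degree } m:=d_Y-e+1.
$$
The space $\nT_xX$ and the points $x_j$ span a hyperplane $V(\ell)$, and $p$ maps $\Pi$ isomorphically onto the corresponding hyperplane $V(\ell) \subseteq \nP^n$.

Let $N$ be the normal bundle of $X$. A point $v \in \nP^r$ gives a section $\bar v$ of $N(-1)$, up to a scalar. The Jacobian of $p \circ \tau$ is
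$$
J=\bar x \wedge \bar x_1 \wedge \cdots \wedge \bar x_{e-1} \in H^0(X, K_X+(n+1)H).
$$
Let $\fj \subseteq \sO_X$ be the ideal of the zero scheme of $\bar x$. Since $X$ is non-degenerate, the sections $\bar v$ with $v \in X$ generate $N(-1)$. Hence, for any prime divisor $A \subseteq \widetilde X$ chosen before the general points $x_j$, we have
\begin{equation}\label{eq:ordJ}
\ord_A J=\ord_A \fj.
\end{equation}

\subsection{Construction of a section}
The next proposition is modeled on Mumford's formula in \cite[Technical Appendix 4]{BM}.

\begin{proposition}\label{prop:section}
There is a form $\Phi$ of degree $\mu m+1$ vanishing on $X$ such that the rational section
$$
\sigma:=\frac{(\partial \Phi/\partial z)|_X}{J} \quad \text{of} \quad \Dinn-(\mu-1)(e-1)H
$$
has the following properties.
\begin{enumerate}
\item Every polar divisor of $\sigma$ is mapped by $\tau$ onto a divisor contracted by $p$.
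\item If $\sigma$ is regular at $x$, then $\sigma(x) \neq 0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The class of $\sigma$ is as stated because $\mu m=d-e-(\mu-1)(e-1)$.

We first construct $\Phi$. The minimal polynomial of $z$ over $Y$ has the form
$$
f(z)=z^\mu+c_1z^{\mu-1}+\cdots+c_\mu,
$$
where $c_i$ is a rational section of $\sO_{Y^\nu}(i)$. As a section of $\tau^*\sO(1)$, the coordinate $z$ has a simple pole along $E$ and no other pole. Since $\tau_*E=\Pi$, each $c_i$ has at most a simple pole along $\Pi$ and no other pole.

The projection from all the points $y_l$ with $l \neq j$ is an immersion at $y_j$. So the forms of degree $i$ in the linear forms defining this projection have arbitrary $(i-1)$-jets at $y_j$, and they vanish to order $i$ at the other $y_l$. Hence there is a form $g_i(u)$ of degree $i$ such that
$$
b_i:=c_i-g_i|_{Y^\nu}
$$
vanishes to order at least $i$ at every $y_j$. Thus $b_i$ is a rational section of $p^*\sO(i)$ on $\widehat Y$ with at most a simple pole along $\Pi$ and no other pole.

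Let $b_i^{(1)}=b_i, b_i^{(2)}, \ldots, b_i^{(m)}$ be the images of $b_i$ under the $m$ embeddings of $\nC(Y)$ in an algebraic closure of $\nC(X)$ over $\nC(\nP^n)$. Let $v$ be a valuation of this closure which restricts to a multiple of the order along a prime divisor of $\nP^n$. Since $\Pi \to V(\ell)$ has degree one,
\begin{equation}\label{eq:poles}
\sum_{j=1}^m \min\big\{0, v(b_1^{(j)}), \ldots, v(b_\mu^{(j)})\big\} \geq -v(\ell).
\end{equation}
Now put
$$
G_j:=z^\mu+\sum_{i=1}^\mu \big(g_i(u)+b_i^{(j)}\big)z^{\mu-i} \quad \text{and} \quad \Phi:=\ell \prod_{j=1}^m G_j.
$$
Expand $\Phi$ as a polynomial in $z$ and the $g_i$. Its coefficients are rational forms on $\nP^n$, and they have no poles by \eqref{eq:poles}. So $\Phi$ is a form of degree $\mu m+1$ on $\nP^r$. On $X$, we have $G_1=f(z)=0$. Therefore $\Phi$ vanishes on $X$, and
\begin{equation}\label{eq:derivative}
\frac{\partial \Phi}{\partial z}\Big|_X=\ell\, f'(z) \prod_{j=2}^m G_j.
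\end{equation}

(1) We have $(\partial\Phi/\partial z)|_X=\langle d\Phi, \bar x \rangle \in \fj$. By \eqref{eq:ordJ}, $\sigma$ is regular along the finitely many prime divisors which are contracted by $\tau$, are ramified for $\tau$, or lie over $\Pi$. Let $A$ be any other prime divisor, and assume that $p$ does not contract $\tau(A)$. If $k$ is the ramification index of $p$ along $\tau(A)$, then $\ord_AJ=k-1$.

Extend $\ord_A$ to a valuation $v$ of the algebraic closure. The inertia group of $p$ along $\tau(A)$ gives $k-1$ indices $j \neq 1$ with $v(b_i^{(j)}-b_i) \geq 1$ for all $i$. For these indices, $v(G_j)=v(G_j-G_1) \geq 1$. By \eqref{eq:poles}, the product of $\ell$ and the remaining $G_j$ has nonnegative value. So does $f'(z)$, as $\tau(A) \neq \Pi$. Thus \eqref{eq:derivative} vanishes to order at least $k-1$ along $A$.

(2) We have $\Phi=\ell z^{\mu m}+(\text{terms of lower degree in } z)$, so $d\Phi(x)=\ell$. The local section $\theta:=(\,\cdot\,) \wedge \bar x_1 \wedge \cdots \wedge \bar x_{e-1}$ of $N^*$ also takes the value $\ell$ at $x$, after rescaling. Hence
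$$
\frac{\partial \Phi}{\partial z}\Big|_X-J=\langle d\Phi-\theta, \bar x \rangle \in \fm_x\,\fj.
$$
By \eqref{eq:ordJ} for $A=E$, we get $\ord_E(\sigma-1)>0$.
\end{proof}

If $p$ contracts no divisor, then $z^{(\mu-1)(e-1)}\sigma$ is a section of $\Dinn$ which does not vanish at $x$, and we are done. The next lemma shows that only scrolls remain. It is a variant of \cite[Theorem 3]{N1}.

\begin{lemma}\label{lem:contracted}
Suppose that $d_Y>e$ and that $p$ contracts a prime divisor $R \subseteq Y$. Then $Y$ is swept out by a one-parameter family of $(n-1)$-planes, with a unique member through a general point, and $R$ is the member through one of the $y_j$.
\end{lemma}

\begin{proof}
Let $M:=\langle y_1, \ldots, y_{e-1} \rangle$. Cutting $Y$ by $n-2$ general hyperplanes through $M$, we obtain a general surface section $S$ on which the $y_j$ are general points. Each component $B$ of the curve $R \cap S$ is contracted by $p$, so it lies in a linear space containing $M$ as a hyperplane. Hence $k:=\deg B$ is the number of points $y_j$ on $B$, and $1 \leq k \leq e-1$.

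Since $B$ passes through $k$ general points, $B^2 \geq k-1$ on a resolution of $S$. The Hodge index theorem gives
$$
k^2 \geq (k-1)d_Y \geq (k-1)(k+2),
$$
so $k \leq 2$. If $k=2$, then equality holds, and the hyperplane class is numerically equivalent to $2B$. This is impossible, as $\Pi$ gives a curve of degree one on the resolution. Thus $B$ is a line, and $R$ is a cone with vertex at some $y_j$. Two lines $B, B'$ through a general point of $S$ would give $(B+B')^2 \geq 2$, and hence $d_Y \leq 2$. So there is only one such line, and $R$ is the unique $(n-1)$-plane in $Y$ through $y_j$.
\end{proof}

\subsection{The case where the projection is a scroll}
If $d_Y=e$, then $Y$ has minimal degree. It is not a cone and it contains a linear divisor, so it is a smooth rational normal scroll. In view of Lemma \ref{lem:contracted}, we may therefore assume that there is a birational morphism $\nP(\sE) \to Y$ which is linear on the fibers, where $\sE$ is a vector bundle of degree $d_Y$ on a smooth curve $C$ of genus $g$. This morphism is finite by Lemma \ref{lem:notcone}, so $Y^\nu=\nP(\sE)$. We denote the rulings by $R_c$ for $c \in C$. If $g=0$, then linear normality of $X$ gives $d_Y+n=h^0(\sE) \leq r$, so $d_Y=e$.

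\medskip

Suppose first that $\Pi$ dominates $C$. Then $n=2$, $g=0$, and $\Pi$ is the directrix line of $Y=\nP(\sO_{\nP^1}(1) \oplus \sO_{\nP^1}(e-1))$. We may assume that $e \geq 3$, since for $e=2$ we can use the other ruling. The surface $\widetilde X$ is a member of $\lvert \mu H+\Pi \rvert$ on $\nP(\sO_Y \oplus \sO_Y(1))$. By adjunction, $K_X=(\mu-2)H-L$, where $L$ is the image of $\tau^*R_c$ in $X$. It follows that
$$
\Dinn=(K_X+H+2L)+\big((\mu-1)(e-2)-1\big)H.
$$
Since $\tau^*R_c.E=1$, the curves $L$ form a pencil with base ideal $\fm_x$. Its Koszul complex gives
$$
0 \longrightarrow \sO_X(K_X+H) \longrightarrow \sO_X(K_X+H+L)^{\oplus 2} \longrightarrow \fm_x(K_X+H+2L) \longrightarrow 0.
$$
By Kodaira vanishing, $H^1(X, \fm_x(K_X+H+2L))=0$. Hence $x \notin \Bs\lvert \Dinn \rvert$.

\medskip

From now on, we assume that $\Pi$ is a ruling. Then $\widetilde X \to C$ factors through $X$. So $X$ is a divisor on $\nP:=\nP(\sO_C \oplus \sE)$, with $X \equiv \mu H+F$. A general fiber $X_c$ is a hypersurface of degree $\mu$ in $P_c:=\langle x, R_c \rangle$, and $x \notin X_c$.

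\begin{lemma}\label{lem:glue}
Let $k \geq 2$, and suppose that general rulings $R_{c_1}, \ldots, R_{c_k}$ are pairwise disjoint. Then there is a form of degree $(\mu-1)k$ which vanishes on $X_{c_1}, \ldots, X_{c_k}$ but not at $x$.
\end{lemma}

\begin{proof}
The equation of $X_{c_j}$ in $P_{c_j}$ is monic in $z$. After multiplying it by a suitable monic form of degree $k-2$, we get a form
$$
z^{\mu+k-2}+\sum_{i \geq k-1} h_{ij}z^{\mu+k-2-i},
$$
where $h_{ij}$ is a form of degree $i$ on $R_{c_j}$. The product of the ideals of the other $k-1$ rulings restricts onto all forms of degree $i \geq k-1$ on $R_{c_j}$. So there are forms $h_i(u)$ restricting to $h_{ij}$ for every $j$. This gives the required form in degree $\mu+k-2 \leq (\mu-1)k$, and we multiply by a power of $z$.
\end{proof}

Suppose that $g=0$. Then $K_X=(\mu-n-1)H+(e-1)F$, so
$$
\Dinn=(e-1)\big((\mu-1)H-F\big).
$$
If $e \geq 3$, then $x \notin \Bs\lvert \Dinn \rvert$ by Lemma \ref{lem:glue}. If $e=2$, then $Y$ is a smooth quadric surface, and we are in the following example.

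\begin{example}[{Noma \cite{N3}}]
A smooth surface $X$ of degree $2\mu+1 \geq 5$ on a quadric of rank four in $\nP^4$ passes through the vertex $x$. It is a member of $\lvert \mu H+F \rvert$ on $\nP=\nP(\sO_{\nP^1} \oplus \sO_{\nP^1}(1)^{\oplus 2})$. As $H^1(\nP, -H-2F)=0$, every section of $\Dinn=(\mu-1)H-F$ extends to $\nP$. The base locus on $\nP$ is the curve contracted to $x$, so $\Bs\lvert \Dinn \rvert=\{x\}$.
\end{example}

It remains to treat irrational scrolls.

\begin{lemma}\label{lem:irrational}
Suppose that $g \geq 1$, and let $X_{c_j}$ be the fiber through $x_j$. Then:
\begin{enumerate}
\item two general rulings are disjoint;
\item $e \geq 3$;
\item $J$ vanishes to order one along $X_{c_j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise, for general $c$ and $c'$, the space $P_c$ shares a line with $P_{c'}$ and hence meets $X_{c'}$. So $X \cap P_c$ contains an irreducible curve $B$ dominating $C$. As $X_c$ is both a fiber and a hypersurface of degree $\mu$ in $P_c$, we have $F.B=\mu \deg B$. Thus a general $P_{c'}$ contains more than $\deg B$ points of $B$, and so it contains $B$. Then all rulings have a common point, contrary to Lemma \ref{lem:notcone}.

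(2) If $e=2$, then $n=2$ by (1). Put $a:=d_Y$. From $X \subseteq \nP \to \nP^4$, we compute
$$
c(N)=(1+\mu H+F)\big(1+2H+(a+2g-2)F+H^2+(a+4g-4)HF\big).
$$
The self-intersection formula $c_2(N)=d^2=(\mu a+1)^2$ becomes
$$
\mu(a-1)(a-2)=2g(\mu+2).
$$
Hence $a \geq 3$ and $g \geq (a-1)(a-2)/4$. The rulings form a curve of degree $a$ and geometric genus $g$ on the Pl\"ucker quadric. If it were a plane curve, its plane would lie in the quadric, and $Y$ would be a cone or a plane. So Castelnuovo's bound gives $g \leq (a-2)^2/4$, a contradiction.

(3) Parametrize the affine cone over $Y$ near $R_{c_j}$ by $(t, \lambda) \mapsto A(t)\lambda$, where $\lambda \in \nC^n$ and $A(t)$ is an injective linear map. Write $y_j=A(0)\lambda_j$. Then
$$
y_j=A(t)\lambda_j-tA'(0)\lambda_j+O(t^2).
$$
The tangent space at $(t,\lambda)$ is spanned by $\operatorname{im}A(t)$ and $A'(t)\lambda$. Suppose that $A'(0)$ has rank at least two modulo $\operatorname{im}A(0)$. As $\lambda_j$ is general, $\bar x \wedge \bar x_j$ then vanishes to order one along $X_{c_j}$. So does $J$, because the other points $x_l$ are general.

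If the rank is at most one, then a general ruling contains a point where $\nP(\sE) \to \nP^{r-1}$ is not an immersion. The map $\nP \to \nP^r$ is not an immersion along the line joining this point to $x$, and this line meets the fiber of $X$. We obtain a curve $B \subseteq X$ dominating $C$ along which the differential of $\nP \to \nP^r$ has a kernel. The fibers of $\nP$ and the divisor $X$ are embedded in $\nP^r$. So the kernel is a line bundle isomorphic both to $T_C|_B$ and to $\sO_{\nP}(X)|_B$. The first has degree at most zero and the second has positive degree, a contradiction.
\end{proof}

By Proposition \ref{prop:section} and Lemmas \ref{lem:contracted} and \ref{lem:irrational}, the section $\sigma$ has at most simple poles along $X_{c_1}, \ldots, X_{c_{e-1}}$ and no other poles, and $\sigma(x) \neq 0$. Multiplying $\sigma$ by the form of Lemma \ref{lem:glue} with $k=e-1$, we obtain a section of $\Dinn$ which does not vanish at $x$. This completes the proof of Theorem \ref{thm:bpf}.

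%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Ampleness of $\Dinn$}\label{sec:ample}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, we prove Theorem \ref{thm:ample}. We assume that $X$ is neither exceptional nor a del Pezzo variety, and that $C \subseteq X$ is an irreducible curve with $\Dinn.C=0$. By \eqref{eq:linnormal}, $X$ is linearly normal, so $d \geq e+3$.

\subsection{Reduction to codimension two}

\begin{lemma}\label{lem:iso}
For general $x_1, \ldots, x_{e-1}$, the morphism $\pi_\Lambda$ is an isomorphism over a neighborhood of $\pi_\Lambda(C)$.
\end{lemma}

\begin{proof}
We first show that $C$ meets no irreducible curve $B$ contracted by $\pi_\Lambda$. The exceptional divisors of $X_\Lambda \to X$ are embedded by $\pi_\Lambda$, so we may regard $B$ as a curve in $X$. As $X \cap \Lambda$ is finite and reduced, the fibers of $\pi_\Lambda$ have dimension at most one, and $k:=\deg B$ is the number of points $x_j$ on $B$. Thus $B$ spans a $\nP^k$, and it is a rational normal curve.

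Since $B$ passes through $k$ general points, all summands of $N_{B/X}$ have degree at least $k-1$. So the Hilbert scheme is smooth at $B$, and the evaluation maps at one and at $k$ distinct points are smooth (see \cite[II.3]{K}). Let $a$ be the dimension of the family of deformations of $B$ through the $k$ points. These curves are all contracted, and they sweep out a locus of dimension $a+1$. Hence $a \leq n-3$ by Theorem \ref{thm:Noma}. The Hilbert scheme has dimension $a+k(n-1)$, and the curves meeting $C$ have codimension at least $n-2$ in it. They form a family of dimension less than $k(n-1)$, so they cannot pass through $k$ general points.

Now $\Dinn(\Lambda)$ does not contain $C$ by Theorem \ref{thm:Noma}, so it is disjoint from $C$. At a point $x \in C$, the morphism $\pi_\Lambda$ is the normalization of an analytic branch of $\overline X$. There $\Dinn(\Lambda)$ is the sum of the conductor of this branch and the pullback of the other branches. Hence there is only one branch, and it is smooth. The lemma follows from Zariski's main theorem.
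\end{proof}

Let $\widehat X$ be the blow-up of $X$ at $x_2, \ldots, x_{e-1}$, and let $X' \subseteq \nP^{n+2}$ be its image under the projection from these points. Then $X'$ has codimension two and degree $d-e+2 \geq 5$. By Lemma \ref{lem:iso}, $\widehat X \to X'$ is an isomorphism over a neighborhood of the image of $C$, which we also call $C$. Moreover,
\begin{equation}\label{eq:P}
X' \cap \langle x,w \rangle=\{x,w\} \text{ as a scheme, for general } w \in X' \text{ and every } x \in C.
\end{equation}
Let $W \subseteq \nP^{n+2}$ be the span of $C$.

\begin{lemma}\label{lem:linear}
If $W \subseteq X'$, then case $(1)$ of Theorem \ref{thm:ample} holds.
\end{lemma}

\begin{proof}
If the strict transform of $W$ in $\widehat X$ met an exceptional divisor, the intersection would map onto a hypersurface of $W$. This hypersurface would meet $C$, which is impossible. So the strict transform of $W$ in $X$ avoids the center of the projection. Hence it has degree one, and it contains $\langle C \rangle$.

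It follows that $\Dinn.L=0$ for every line $L \subseteq \langle C \rangle$. On the blow-up of $X$ along $L$ with exceptional divisor $E_L$, we have
$$
(H-E_L)^n=d-n-2-K_X.L=\Dinn.L+e-1=e-1.
$$
So the image of the projection from $L$ has dimension $n$ and codimension $e-2$. Its degree is at least $e-1$. Hence the degree equals $e-1$, and the projection is birational.
\end{proof}

\subsection{A degree bound}
The following proposition is the main step. We need it for singular varieties.

\begin{proposition}\label{prop:key}
Let $Z \subseteq \nP^N$ be a non-degenerate irreducible variety of codimension two, where $N \geq 3$. Let $C \subseteq \nP^N$ be an irreducible curve with span $W$, and let $\varepsilon \geq 0$ be the multiplicity of $Z$ at a general point of $C$. Assume that:
\begin{enumerate}
\item[(a)] for general $w \in Z$ and every $x \in C$, the scheme $Z \cap \langle x,w \rangle$ is reduced and contained in $\{x,w\}$;
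\item[(b)] $\dim(Z \cap W) \leq \dim W-2$.
\end{enumerate}
Then $\deg Z \leq 2\varepsilon+2$.
\end{proposition}

\begin{proof}
Put $\delta:=\deg Z$. For $x$ in a dense open subset $C^\circ \subseteq C$, the projection from $x$ maps $Z$ birationally onto a hypersurface $Z_x \subseteq \nP^{N-1}$ of degree $\delta-\varepsilon$. The sheaf $\omega_{Z_x}(N-\delta+\varepsilon)$ is trivial. After shrinking $C^\circ$, choose generators $\eta_x$ depending algebraically on $x$, and regard them as rational forms on $Z$.

By (a), the projection is an isomorphism near a general point $w$ for all $x \in C^\circ$ simultaneously. So no $\eta_x$ has a zero or a pole at $w$. It follows that the divisor of $\eta_x$ on the normalization of $Z$ does not move with $x$. Hence all $\eta_x$ are scalar multiples of one form $\eta$. We claim that
\begin{equation}\label{eq:regular}
\eta \in H^0(Z, \omega_Z(N-\delta+\varepsilon)).
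\end{equation}

Let $T \subseteq Z$ be a prime divisor, and let $t \in T$ be a general point. We first check that
\begin{equation}\label{eq:moving}
\dim \langle W, \nT_tT \rangle \geq \dim T+2.
\end{equation}
If $T \subseteq W$, this follows from (b). If $T \not\subseteq W$ and \eqref{eq:moving} fails, then a general fiber of the projection of $T$ from $W$ has dimension at least $\dim W$. Its closure meets $W$ in dimension at least $\dim W-1$, contrary to (b). This proves \eqref{eq:moving}. In other words, the projection from $\nT_tT$ maps $C$ onto a curve in $\nP^2$. In particular,
\begin{equation}\label{eq:tangent}
\nT_xC \not\subseteq \langle x, \nT_tT \rangle \quad \text{for general } x \in C.
\end{equation}

Let $\Sigma$ be the union of the finitely many prime divisors along which $\eta$ has a nonzero principal part, and suppose that $T \subseteq \Sigma$. For general $x \in C$, we draw two consequences from \eqref{eq:tangent}.

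First, the projection from $x$ is birational on $\Sigma$. This is the usual argument for the trisecant lemma. Suppose that the general line $\langle x,t \rangle$ contains a further point $t'$ of a component $T'$ of $\Sigma$. Then $\Cone(x,T)=\Cone(x,T')$, so $\nT_{t'}T' \subseteq \langle x, \nT_tT \rangle$. Moving $x$ while keeping $t$ fixed, we get $\nT_xC \subseteq \langle t, \nT_{t'}T' \rangle \subseteq \langle x, \nT_tT \rangle$, a contradiction.

Second, if $C \subseteq Z$, then $T$ does not lie in the tangent cone of $Z$ at $x$. Otherwise $\Cone(x,T)$ would be a component of the tangent cone. For general $x \in C$, every such component is a cone with vertex containing $\nT_xC$, which again contradicts \eqref{eq:tangent}. Consequently, the projection of the affine cone over $Z$ is finite over the generic point of the image of $T$.

We now apply Subsection \ref{subsec:res} to the affine cones. Since $\eta$ is a section of the dualizing sheaf of $Z_x$, the left side of \eqref{eq:trace} is zero. On the right side, only $T$ can contribute. Thus $\Tr(\partial_T\eta)=0$. By \eqref{eq:symbol}, the symbol of $\partial_T\eta$ is divisible by the image of $x$ in the normal space of $T$. By \eqref{eq:moving}, these images give infinitely many pairwise non-proportional linear factors of a nonzero polynomial. This is absurd, so $\Sigma$ is empty and \eqref{eq:regular} holds.

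Let $\Gamma \subseteq \nP^3$ be a general curve section of $Z$. It is integral and non-degenerate. By \eqref{eq:regular}, $\omega_\Gamma(3-\delta+\varepsilon)$ has a nonzero section, so $H^1(\Gamma, \sO_\Gamma(\delta-\varepsilon-3)) \neq 0$. On the other hand, Castelnuovo's argument (\cite[Chapter III, \S2]{ACGH}) shows that $H^1(\Gamma, \sO_\Gamma(k))=0$ whenever $2k+3 \geq \delta$. Therefore $2(\delta-\varepsilon-3)+3 \leq \delta-1$, which is the assertion.
\end{proof}

\subsection{The fibers of the projection from $W$}
By Lemma \ref{lem:linear}, we may assume from now on that $W \not\subseteq X'$. In particular, $\dim W \geq 2$. As $X'$ is smooth along $C$ and $\deg X' \geq 5$, Proposition \ref{prop:key} shows that $X' \cap W$ has codimension one in $W$. Let $X_W \subseteq W$ be its divisorial part. Every component of $X_W$ meets $C$. So $\widehat X \to X'$ is an isomorphism over the general points of $X_W$.

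For general $w \in X'$, put $P:=\langle W,w \rangle$, and let $Z$ be the closure of $(X' \cap P) \setminus W$. This is a general fiber of the projection from $W$. So it is reduced, and \eqref{eq:P} holds for a general point of each of its components.

\begin{lemma}
$Z$ is irreducible of codimension two in $P$.
\end{lemma}

\begin{proof}
Every component has codimension one or two. If one had codimension one, its tangent hyperplane at a general point would meet $C$, contrary to \eqref{eq:P}.

Suppose that $Z_1$ and $Z_2$ are distinct components. For general $x \in C$, the cone $\Cone(x,Z_2)$ is a hypersurface in $P$. It moves with $x$, since otherwise its vertex would contain the hyperplane $W$, while $Z_2 \not\subseteq W$. So a general point $w_1 \in Z_1$ lies on a limit of lines joining a point of $C$ to a different point of $Z_2$. The limit line meets $C$. Its intersection with $X'$ contains a scheme of length two supported on $C \cup Z_2$, and also the point $w_1$. This contradicts \eqref{eq:P}.
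\end{proof}

It follows that the projection of $X'$ from $W$ is dominant. So $P$ is general among the linear spaces containing $W$ as a hyperplane.

\begin{lemma}\label{lem:outer}
$C$ is not contained in $Z$.
\end{lemma}

\begin{proof}
Near a point of $C$, let $\varphi_1, \varphi_2$ be local equations of the smooth variety $X'$. On $P$, write $W=V(u)$ and
$$
\varphi_i=gq_i+uA_i, \qquad q:=q_1A_2-q_2A_1.
$$
Here $g, q_1, q_2$ do not involve $u$, the function $g$ defines $X_W$, and $q_1, q_2$ are coprime. Put $R_0:=V(q_1,q_2) \subseteq W$. This scheme does not depend on $P$. At a point $y \in X_W \setminus R_0$, the covector $q_1d\varphi_2-q_2d\varphi_1$ on $\nP^{n+2}$ is nonzero and vanishes on $W$. Its value on the direction of $P$ is $q(y)$. So $q(y) \neq 0$ for general $P$, and $R_1:=V(g,q) \subseteq W$ has codimension two.

The functions $\varphi_1, \varphi_2, q$ are the maximal minors of
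$$
\begin{pmatrix} q_1 & q_2 & -u \\ A_1 & A_2 & g \end{pmatrix}.
$$
They define a Cohen--Macaulay scheme of codimension two with no component in $W$, which is therefore $Z$. Setting $u=0$, we obtain an equality of cycles
\begin{equation}\label{eq:cycles}
Z \cap W=R_0+R_1 \quad \text{near each point of } C.
\end{equation}

Suppose that $C \subseteq Z$ for general $P$. Then $C \subseteq R_0$, and $Z$ is non-degenerate in $P$. Let $\varepsilon \geq 1$ be the multiplicity of $Z$ at a general point $x \in C$. We claim that $\mult_xR_0 \geq \varepsilon^2$. If $W \not\subseteq \nT_xX'$, then $X' \cap P$ is smooth at $x$, and $\varepsilon=1$. If $W \subseteq \nT_xX'$, then $[A_1(x):A_2(x)]$ is a general point of $\nP^1$. In this case, $V(\varphi_1) \subseteq P$ is smooth and tangent to $W$ at $x$, and $Z$ is cut out on it by $q$. Thus $\varepsilon=\min_i \mult_x q_i$, and the claim follows.

A component $R$ of $R_0$ containing $C$ spans $W$. It is not a cone with vertex $x$, since otherwise its vertex would contain $W$. So its projection from $x$ is a non-degenerate hypersurface, and $\deg R \geq \mult_xR+2$. Hence the components of $R_0$ containing $C$, counted with multiplicity, have total degree at least $\varepsilon^2+2$. Moreover, $R_1$ passes through every point of the nonempty set $C \cap X_W$. By \eqref{eq:cycles} and Proposition \ref{prop:key},
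$$
\varepsilon^2+3 \leq \deg Z \leq 2\varepsilon+2.
$$
Thus $\varepsilon=1$, and equality holds throughout. So there is a linear subspace $M \subseteq W$ of codimension two with $R_1=M$ near every point of $C \cap X_W$. This holds as schemes, because $R_1$ is a generically reduced local complete intersection.

As $q$ vanishes on $C$, the scheme $C \cap M$ contains $C \cap X_W$. The latter is either $C$ or a finite scheme of length at least $\deg C$. In both cases, some hyperplane of $W$ through $M$ contains $C$. This is a contradiction.
\end{proof}

By Lemma \ref{lem:outer} and Proposition \ref{prop:key} with $\varepsilon=0$, the variety $Z$ is degenerate in $P$, since a non-degenerate variety of codimension two has degree at least three. So $Z$ is a hypersurface in a hyperplane of $P$. This hyperplane contains a point $x \in C$, and \eqref{eq:P} for the line $\langle x,w \rangle$ gives
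\begin{equation}\label{eq:degZ}
\deg Z \leq 2.
\end{equation}

\subsection{Proof of Theorem \ref{thm:ample}}
We use hyperelliptic curve sections to control the adjunction mapping, in the spirit of Sommese and Van de Ven \cite{SV}.

Let $L \subseteq W$ be a general line. The projection $X' \dashrightarrow \nP^n$ from $L$ has degree $\deg Z$, its general fiber being a general plane section of $Z$. Let $\Gamma \subseteq \widehat X$ be the inverse image of a general $\nP^3$ containing $L$. The line $L$ meets $X'$ only at general points of $X_W$. At such a point, the linear forms vanishing on $L$ span a subspace of dimension at least $n-1$ of the cotangent space. Together with Bertini's theorem, this shows that $\Gamma$ is a smooth irreducible curve. By adjunction,
$$
K_\Gamma=(K_X+(n-1)H)|_\Gamma.
$$
This divisor is nef, so $\Gamma$ is not rational. Since $\Gamma$ has a map of degree $\deg Z$ to $\nP^1$, it follows from \eqref{eq:degZ} that $Z$ is a quadric.

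The canonical system of $\Gamma$ does not separate the two points of a fiber of the double cover $\Gamma \to \nP^1$. As $L$ and $\Gamma$ vary, these are two general points of $Z$. Hence the adjunction mapping of $X$ contracts the strict transform of $Z$, and $K_X+(n-1)H$ is not big. We go through the cases in Subsection \ref{subsec:adj}.

If $K_X=-(n-1)H$, then $\Dinn=(d-e-2)H$ is ample, which is not the case. If $X$ were a linear fibration over a surface, then $X'$ would contain the span of the quadric $Z$, contrary to the definition of $Z$. So $X$ is a quadric fibration over a curve $B$, with $Z$ in a fiber. The curve $\Gamma$ passes through two general points of $X$, so it dominates $B$. The map $\Gamma \to B$ factors through the double cover $\Gamma \to \nP^1$, so $B=\nP^1$. By \eqref{eq:quadric} and Lemma \ref{lem:quadric}, $C$ is a conic. This is case (2).

In both cases of the theorem, $X$ is rational. The last assertion follows because a semiample divisor of positive degree on every curve is ample. \qed

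\begin{example}
Both cases occur with $\Dinn$ big, as one sees from \eqref{eq:quadric}.\\[3pt]
$(1)$ Let $X \subseteq \nP^1 \times \nP^n \subseteq \nP^{2n+1}$ be a smooth divisor of bidegree $(m,2)$ with $n \geq 3$ and $1 \leq m \leq n-1$. Then $\Dinn=\sO_X(0,m+n-3)$. It contracts the lines $\nP^1 \times \{y\}$ over the common zeros $y$ of $m+1$ quadrics.\\[3pt]
$(2)$ Let $X$ be a general member of $\lvert 2H \rvert$ on $\nP(\sO_{\nP^1} \oplus \sO_{\nP^1}(1) \oplus \sO_{\nP^1}(a))$ with $a \geq 2$. Then $\Dinn=(a-1)(H-F)$ contracts the conic $X \cap \nP(\sO_{\nP^1} \oplus \sO_{\nP^1}(1))$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bigness of $\Dinn$}\label{sec:big}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We use the following part of Ionescu's classification \cite{Io2}. A non-degenerate linearly normal smooth variety of degree $d<r$ in $\nP^r$ is a Fano variety with $b_2=1$, a del Pezzo variety, a rational normal scroll, the Segre variety $\nP^2 \times \nP^3$, or the Segre embedding of $\nP^1 \times Q^{n-1}$ with $n \geq 4$.

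\begin{proof}[Proof of Theorem \ref{thm:big}]
Suppose that $\Dinn$ is not big and that $X$ is not a del Pezzo variety. Then $X$ is linearly normal by \eqref{eq:linnormal}. Let $G$ be a connected component of a general fiber of the morphism given by a large multiple of $\Dinn$. It is smooth of positive dimension, and its normal bundle is trivial. Applying Theorem \ref{thm:ample} to an irreducible curve in $G$ which spans $\langle G \rangle$, we see that $G$ is a linear subspace or a conic.

If $G=\nP^k$, then $K_X|_G=\sO_G(-k-1)$. Since $\Dinn|_G=0$, we get $d=r-k<r$, so Ionescu's classification applies. If $b_2=1$, then $\Dinn$ is numerically trivial and $G=X$, which is impossible. On $\nP^2 \times \nP^3$, the divisor $\Dinn=\sO(1,2)$ is ample. The only remaining possibility is case (3).

If $G$ is a conic, then $X$ is a quadric fibration over $\nP^1$. In the notation of Subsection \ref{subsec:adj}, Lemma \ref{lem:quadric} gives $a_0=0$ and $a_1 \geq 1$, so $e \geq n$. We also have $b \geq 0$, because $X$ does not contain the contracted curve $\nP(\sO_{\nP^1})$. By \eqref{eq:quadric}, $2(e-n)+b=0$. Hence $b=0$ and $a_1=\cdots=a_n=1$, which is case (2).

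Conversely, \eqref{eq:quadric} gives $\Dinn=(n-2)(H-F)$ in case (2) and $\Dinn=(n-3)(H-F)$ in case (3). These divisors induce the stated fibrations.
\end{proof}

One basic positivity property of $\Dinn$ is left undecided. A general divisor of bidegree $(m,2)$ in $\nP^1 \times \nP^n$ with $m \geq n$ shows that $\Dinn$ can be ample without being very ample.

\begin{question}
Let $X$ be non-exceptional. Is $\Dinn$ very ample whenever $X$ admits no dominant rational map of degree at most two onto $\nP^n$?
\end{question}

\end{document}
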